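\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\begin{document}

\title{The Rational Line Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fagnano found a periodic billiard path in every acute triangle. Masur \cite{masur} found infinitely many in every rational polygon, and by \cite{bgkt} these are dense in phase space. Troubetzkoy \cite{right} proved density for all irrational right triangles. For obtuse triangles, Schwartz \cite{schwartz} obtained one periodic path when the obtuse angle is at most 100 degrees, and Tokarsky, Garber, Marinov and Moore \cite{tgmm} raised the bound to 112.3. Hooper and Schwartz \cite{hs} treated nearly isosceles triangles, and Hooper \cite{hooper} found some open sets of polygons with infinitely many periodic paths. In 2026, Forni \cite{forni} announced that every polygon has at least one periodic path. His preprint, which we do not use, leaves open whether there are infinitely many.

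This paper obtains infinitely many periodic paths with no bound on the obtuse angle, provided the angles satisfy one rational relation. For example, fix any rational number $z$ with $90<z<180$. We show that all but countably many triangles with obtuse angle $z$ have infinitely many periodic paths, and that in a generic one the periodic paths are dense in phase space. To our knowledge, density was previously known for irrational triangles only when they are right triangles or are made from reflected copies of one.

The closest earlier work is Troubetzkoy's recurrence theorem for ergodic polygons of rank one \cite{rankone}. Together with the recent ergodicity theorem for triangles \cite{openai}, it is the source of the existence part of our result. The new step is an arithmetic test showing that finitely many families of periodic paths cannot fill a side. We do not settle infinitude or density for all triangles. The last section says what is missing.

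\section{Rational Lines in the Map of Triangles}

As in \cite{tgmm}, a triangle $ABC$ with angles $x,y,z$, measured in degrees, is plotted as the point $(x,y)$. It is \textbf{rational} if $x$ and $y$ are rational, and \textbf{irrational} otherwise. A \textbf{rational line} is the set of triangles satisfying
\[
mx+ny=k,
\]
where $m,n$ are coprime integers and $k$ is rational. These lines are dense in the map. They include every line on which one angle has a fixed rational value.

A billiard trajectory is called a \textbf{poolshot}, and it stops if it reaches a vertex. The \textbf{period} of a periodic path is the least number of bounces after which it repeats. Parallel neighbours of a periodic path are periodic too, but periods are bounded in each such family. So paths of arbitrarily large period belong to infinitely many families. The \textbf{phase space} of a triangle $T$ is $T\times S^1$. A path is \textbf{$\varepsilon$-dense} if every point of phase space is at distance less than $\varepsilon$ from it.

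\medskip
\noindent\textbf{The Rational Line Theorem:} \emph{Let $\ell$ be a rational line.
\begin{enumerate}
\item Every triangle on $\ell$ has a periodic path.
\item Every triangle on $\ell$ has periodic paths of arbitrarily large period, except possibly the countably many irrational ones for which $\cos x$, $\cos y$ and $\cos z$ are all algebraic.
\item There is a dense $G_\delta$ subset of $\ell$ in which every triangle has an $\varepsilon$-dense periodic path for every $\varepsilon>0$. In particular its periodic paths are dense in phase space.
\end{enumerate}}

For instance, part 2 applies to the triangle with angles $\sqrt2$, $10-\sqrt2$ and $170$. Indeed $(-1)^{\sqrt2/180}$ is transcendental by the Gelfond--Schneider theorem.

For rational triangles, parts 1 and 2 follow from Masur's theorem that the periodic directions are dense \cite{masur}. We therefore concentrate on the irrational ones.

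\medskip
\noindent\textbf{Convention:} We may assume that \emph{$m$ and $n$ are both odd}. To see this, write the relation as $px+qy+rz=\text{constant}$, so that $m=p-r$ and $n=q-r$. The integers $p,q,r$ do not all have the same parity. Rename the vertices so that $r$ is the one whose parity differs from the other two. This does not change $\gcd(p-r,q-r)$.

\section{Towers and Their Levels}

Put $A=0$ and $B=1$ in the complex plane, with $C$ above the real axis. Call the sides $a=BC$, $b=CA$ and $c=AB$. Write
\[
e(\theta)=\exp(\pi i\theta/180),\qquad \lambda=e(2x),\qquad \mu=e(-2y).
\]
The reflections in the three sides are
\[
R_c(\zeta)=\bar\zeta,\qquad R_b(\zeta)=\lambda\bar\zeta,\qquad R_a(\zeta)=1+\mu(\bar\zeta-1).
\]
Their linear parts are $r_c$ (conjugation), $r_b=\lambda r_c$ and $r_a=\mu r_c$. They generate the group $D=H\cup Hr_c$, where $H$ is the group of rotations generated by $\lambda$ and $\mu$.

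If a poolshot bounces on the sides $s_1,s_2,\dots$, it straightens to a line segment through the \textbf{tower} of triangles
\[
T,\ G_1(T),\ G_2(T),\dots,\qquad G_j=R_{s_1}\cdots R_{s_j}.
\]
Let $g_j\in D$ be the linear part of $G_j$. If the straightened poolshot has direction $i$, then the actual direction after $j$ bounces is $g_j^{-1}(i)$.

Choose integers $m',n'$ with $mn'-nm'=1$. Then $t=2m'x+2n'y$ is an affine coordinate on $\ell$, and the triangle is rational exactly when $t$ is. Put
\[
\eta=e(2k)=\lambda^m\mu^{-n},\qquad w=e(t)=\lambda^{m'}\mu^{-n'}.
\]
Solving for $\lambda$ and $\mu$ gives
\begin{equation}\label{eq:lm}
\lambda=\eta^{n'}w^{-n},\qquad \mu=\eta^{m'}w^{-m}.
\end{equation}
Here $\eta$ is a root of unity which is constant along $\ell$. By \eqref{eq:lm}, the three cosines are all algebraic exactly when $w$ is algebraic.

Suppose from now on that $t$ is irrational, unless stated otherwise. Every $g\in D$ has the form $\eta^pw^l$ or $\eta^pw^lr_c$. The integer $l$ is unique, and we call it the \textbf{level} $\nu(g)$. Each level contains the same finite number of elements of $D$. Put $K=\max(|m|,|n|)$.

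\medskip
\noindent\textbf{Tower Fact I:} For every $g\in D$ and every side $s$,
\[
\nu(gr_s)-\nu(g)=\det(g)\,\nu(r_s).
\]
In particular a bounce changes the level by at most $K$.

\begin{proof}
Write $r_s=ur_c$ with $u\in\{1,\lambda,\mu\}$. For $h\in H$ we have $h\,r_s=hu\,r_c$ and $(hr_c)r_s=hu^{-1}$. By \eqref{eq:lm}, the possible values of $\nu(u)$ are $0$, $-n$ and $-m$.
\end{proof}

\noindent\textbf{Tower Fact II:} Suppose a side of a triangle $G(T)$ in a tower is horizontal. Then it is a copy of $AB$, and the linear part of $G$ is $\pm1$ or $\pm r_c$.

\begin{proof}
Let the side be a copy of $s$, with $r_s=ur_c$, and let the linear part of $G$ be $g=h$ or $g=hr_c$. The side is horizontal exactly when $gr_sg^{-1}=r_c$, that is, when $h^2u^{\pm1}=1$. Taking levels shows that $\nu(u)$ is even. Since $m$ and $n$ are odd, $s=c$ and $u=1$. Hence $h=\pm1$.
\end{proof}

Let $\mathbb Z[H]$ be the subring of $\mathbb C$ generated by $H$, and let
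\[
J=(1-\lambda)\,\mathbb Z[H].
\]

\noindent\textbf{Tower Fact III:} Every product $G$ of the reflections $R_a,R_b,R_c$ has the form
\[
G(\zeta)-1=g(\zeta-1)+\tau,\qquad g\in D,\quad \tau\in J.
\]

\begin{proof}
For $R_a$ and $R_c$ take $\tau=0$, and for $R_b$ take $\tau=\lambda-1$. The ideal $J$ is preserved by $H$. It is also preserved by conjugation, because $1-\bar\lambda=-\lambda^{-1}(1-\lambda)$. So the stated form is preserved under composition.
\end{proof}

\section{Perpendicular Poolshots}

For $0<q<1$, shoot from the point $q$ of $AB$ in the direction $i$. Let $P$ be the set of $q$ for which this poolshot hits a side at a right angle before reaching any vertex. By Tower Fact II that side is $AB$. Let $f(q)$ be the point of the first such hit. The poolshot then retraces itself back to $q$, so it is periodic. This way of producing periodic paths goes back to \cite{bosh,gsv}. By \textbf{the tower of $q$} we mean the tower from $q$ up to $f(q)$.

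The set $P$ is open, and the tower of $q$ is locally constant on $P$. We call the components of $P$ \textbf{beams}. Each beam is an interval with a single tower. Reversing time shows that $f(f(q))=q$. Thus $f$ maps each beam isometrically onto a beam.

\medskip
\noindent\textbf{Beam Fact I:} The map $f$ has no fixed point. The period of the path through $q$ is twice the number of steps from $q$ to $f(q)$.

\begin{proof}
If $f(q)=q$, the poolshot from $q$ to $f(q)$ is its own time reversal. Its velocity must then reverse at the halfway time. This is an earlier hit at a right angle, a contradiction. So the path first returns to its initial state after going to $f(q)$ and back.
\end{proof}

\noindent\textbf{Beam Fact II:} On each beam there are a sign and a real number $\sigma\in J$ such that
\[
2\bigl(f(q)-1\bigr)=\pm2(q-1)+\sigma .
\]

\begin{proof}
Let $G(T)$ be the last triangle of the tower. The straightened poolshot is vertical, so $\operatorname{Re}G(f(q))=q$. Tower Facts II and III give
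\[
q-1=\pm\bigl(f(q)-1\bigr)+\operatorname{Re}\tau,
\]
and $2\operatorname{Re}\tau=\tau+\bar\tau$ lies in $J$.
\end{proof}

\noindent\textbf{Beam Fact III:} If the levels occurring in the towers of the beams are bounded, then there are only finitely many beams.

\begin{proof}
In this case only finitely many $g\in D$ occur as linear parts in these towers. Let $q\in(0,1)$ be an endpoint of a beam, so that $q\notin P$. The vertical segment from $q$ is a limit of segments crossing the tower of that beam. It must meet a vertex of the tower, since otherwise $q\in P$.

So the poolshot from $q$ arrives at a vertex $V$ of $T$ in a direction $g^{-1}(i)$, with $g$ in our finite set. It has made no hit at a right angle on the way. Hence $q$ is the first hit at a right angle of the poolshot leaving $V$ in the direction $-g^{-1}(i)$. Thus $q$ is determined by the pair $(V,g)$, and there are only finitely many endpoints.
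\end{proof}

\section{The Return Theorem}

Let $\Omega$ be the set of pairs $(p,v)$, where $p$ lies on an open side and $v$ is a unit vector pointing into $T$. Let $n_p$ be the inward normal at $p$. The billiard map $\Phi$ preserves the measure $\langle v,n_p\rangle\,dp\,dv$ on $\Omega$. We record the parity of the number of bounces by setting
\[
\widetilde\Omega=\Omega\times\{\pm1\},\qquad \widetilde\Phi(p,v,\epsilon)=(\Phi(p,v),-\epsilon).
\]
This is the return map to the edges for the geodesic flow on the \textbf{double} of $T$, made by gluing two copies of $T$ along their boundaries. We quote the following result.

\medskip
\noindent\textbf{The Ergodicity Theorem \cite{openai}:} \emph{If $T$ is an irrational triangle, the geodesic flow on its double is ergodic for Liouville measure. Hence $\widetilde\Phi$ is ergodic.}

\medskip
Theorem 1.1 of \cite{openai} is phrased for the billiard flow. Its proof, in Sections 5 and 6 there, shows that every bounded invariant function on the unit tangent bundle of the double is constant. This is the form stated above.

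The next statement is in essence the recurrence theorem of \cite{rankone}. We include a proof because we need it in one prescribed direction.

\medskip
\noindent\textbf{The Return Theorem:} \emph{For every irrational triangle on $\ell$, the set $P$ has full measure in $(0,1)$.}

\begin{proof}
\emph{Step 1: the level has no drift.} On $\widetilde\Omega$ put $\varphi(p,v,\epsilon)=\epsilon\,\nu(r_s)$, where $s$ is the side of the next bounce. Let
\[
\varphi_N=\sum_{j=0}^{N-1}\varphi\circ\widetilde\Phi^j .
\]
The function $\varphi$ is bounded and odd in $\epsilon$, so its mean is zero. By ergodicity,
\begin{equation}\label{eq:drift}
\int_{\widetilde\Omega}|\varphi_N|=o(N).
\end{equation}
Define
\[
F_N(v,\epsilon)=\int_{\partial T}|\varphi_N(p,v,\epsilon)|\,\max(\langle v,n_p\rangle,0)\,dp .
\]
For a fixed $v$, all but finitely many of the poolshots in this integral avoid the vertices for $N$ bounces. For those poolshots, $\varphi_N$ is locally constant in $v$. By dominated convergence, $F_N$ is continuous in $v$.

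\emph{Step 2: the vertical poolshots.} Let $X$ be the set of pairs $(p,g)$ with $g\in D$ and $(p,g^{-1}(i))\in\Omega$. For each $g$, give it the measure $\langle g^{-1}(i),n_p\rangle\,dp$. If the next bounce is at the point $p'$ of side $s$, put $\Psi(p,g)=(p',gr_s)$. Away from countably many points, $\Psi$ is invertible and preserves this measure, which is the width of a band of parallel poolshots.

Write $\nu(p,g)=\nu(g)$. Each level of $X$ has finite measure, and Tower Fact I gives
\[
(\nu\circ\Psi^N-\nu)(p,g)=\varphi_N\bigl(p,g^{-1}(i),\det g\bigr).
\]

Let $X_0=\{(q,1):0<q<1\}$. If the orbit of $(q,1)$ returns to $X_0$, then the poolshot has hit $AB$ at a right angle, so $q\in P$. Let $E\subset X_0$ consist of the points whose forward orbit is infinite and never returns to $X_0$. It suffices to show that the measure $\kappa$ of $E$ is zero.

\emph{Step 3: escape forces drift.} The sets $\Psi^jE$, $j\ge0$, are pairwise disjoint. A bounded range of levels has finite measure, so almost every orbit from $E$ visits it only finitely often. Thus $|\nu|\to\infty$ along almost every such orbit.

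Fix $N$ and $R$, and put $\psi=\min(|\nu|,R)$. For almost every $\xi\in E$, telescoping gives
\[
\sum_{j\ge0}\bigl(\psi(\Psi^{j+N}\xi)-\psi(\Psi^j\xi)\bigr)
=NR-\sum_{j<N}\psi(\Psi^j\xi)\ \ge\ NR-KN^2 .
\]
Integrate over $E$ and use the disjointness of the sets $\Psi^jE$. The function $\psi\circ\Psi^N-\psi$ vanishes where $|\nu|>R+KN$, so
\[
\kappa\,(NR-KN^2)\ \le\ \int_X|\psi\circ\Psi^N-\psi|\ \le \sum_{|\nu(g)|\le R+KN}F_N\bigl(g^{-1}(i),\det g\bigr).
\]
The directions in the last sum lie on finitely many orbits of the irrational rotation $w$, and these orbits are equidistributed. Divide by $R$ and let $R\to\infty$. Since $F_N$ is continuous, we obtain
\[
\kappa N\le C\int_{\widetilde\Omega}|\varphi_N|,
\]
where $C$ does not depend on $N$. By \eqref{eq:drift}, $\kappa=0$.
\end{proof}

\noindent\textbf{Conclusion:} Part 1 of the Rational Line Theorem holds.

\section{The Finite Cover Test}

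The Return Theorem does not say how many beams there are. In a rational triangle, finitely many beams fill the side. The following test shows that this forces a divisibility relation.

\medskip
\noindent\textbf{The Finite Cover Test:} \emph{If finitely many beams fill $(0,1)$ up to measure zero, then $2\in J$.}

\begin{proof}
Each beam has two \textbf{ends}, a left one and a right one. We regard ends of different beams as different objects, even when they lie at the same point. We join the ends by two kinds of edges.

First, $f$ carries each beam isometrically onto a beam, and so it carries ends to ends. Join each end to its image by an \textbf{$f$-edge}. No end is its own image, since $f$ would then be the identity on that beam, contrary to Beam Fact I. Since $f$ is an involution, every end lies on exactly one $f$-edge.

Second, the closures of the beams tile $[0,1]$. So each endpoint in $(0,1)$ carries exactly two ends. Join them by a \textbf{contact edge}. Every end lies on exactly one contact edge, except for the end at $0$ and the end at $1$.

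The resulting finite graph has exactly two nodes of degree one, and all other nodes have degree two. It therefore contains a path from the end at $0$ to the end at $1$.

Follow the number $2(q-1)$ along this path, where $q$ is the position of the current end. A contact edge leaves it unchanged. By Beam Fact II, an $f$-edge multiplies it by $\pm1$ and adds an element of $J$. The number starts at $-2$ and finishes at $0$. Hence $2\in J$.
\end{proof}

\section{Infinitely Many Periodic Paths}

\noindent\textbf{The Level Theorem:} \emph{Let $T$ be an irrational triangle on $\ell$ with $2\notin J$. Then there are infinitely many beams, and the levels in their towers are unbounded. The condition $2\notin J$ holds whenever $w$ is transcendental.}

\begin{proof}
The beams have full measure by the Return Theorem. So there are infinitely many by the Finite Cover Test, and the levels are unbounded by Beam Fact III.

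Suppose $w$ is transcendental. Then $\mathbb Z[H]=\mathbb Z[\eta][w,w^{-1}]$ is a ring of Laurent polynomials in $w$. Since $n\ne0$, there is a complex number $w_*\neq0$ with $\eta^{n'}w_*^{-n}=1$. Substituting $w_*$ for $w$ defines a ring homomorphism $\mathbb Z[H]\to\mathbb C$. By \eqref{eq:lm} it sends $\lambda$ to $1$. It therefore sends $J$ to $0$, while it sends $2$ to $2$.
\end{proof}

A tower reaching level $l$ has at least $|l|/K$ steps, by Tower Fact I. By Beam Fact I, the periods are therefore unbounded. Only countably many triangles on $\ell$ have $w$ algebraic.

\medskip
\noindent\textbf{Conclusion:} Part 2 of the Rational Line Theorem holds.

\medskip
\noindent\textbf{Important comment:} The Level Theorem also covers those algebraic $w$ for which $1-\lambda$ does not divide $2$ in $\mathbb Z[H]$.

\section{Dense Periodic Paths}

We need one classical fact and one remark about deforming a triangle. A \textbf{diagonal} is a poolshot from a vertex to a vertex. We count the sides as diagonals.

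\medskip
\noindent\textbf{The Minimality Theorem \cite{zk}:} \emph{Let $T_0$ be a rational triangle with group $D_0$. Let $u$ be a direction such that no diagonal has a direction in $D_0u$. Then every forward or backward half-trajectory with directions in $D_0u$ which avoids the vertices is dense in $T_0\times D_0u$.}

\medskip
There are only countably many diagonals, so all but countably many $u$ satisfy this hypothesis.

\medskip
\noindent\textbf{Persistence Fact:} Let $q\in P$ for an irrational triangle on $\ell$. Then the poolshot from $q$ is periodic, with the same side sequence, in all nearby triangles on $\ell$. It varies continuously with the triangle.

\begin{proof}
By Tower Fact II, the last linear part in the tower of $q$ is $\pm1$ or $\pm r_c$, which has level zero. By \eqref{eq:lm}, the word giving this element equals $\eta^p$ or $\eta^pr_c$ along all of $\ell$. So it is constant, and the last copy of $AB$ stays horizontal. The vertical segment from $q$ crosses the sides of the tower at interior points, and this remains true for nearby triangles.
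\end{proof}

The idea is now as follows. Near a rational triangle, a path that reaches high levels changes its direction very slowly modulo $D_0$. It must therefore pass close to a minimal direction, and there it spreads out. Approximating by rational tables in this way is the method of \cite{zk}. The Level Theorem is what allows us to apply it to periodic paths.

\medskip
\noindent\textbf{The Density Theorem:} \emph{For each $\varepsilon>0$, the triangles on $\ell$ having an $\varepsilon$-dense periodic path contain an open dense subset of $\ell$.}

\begin{proof}
Fix an open interval of $\ell$. Choose a rational triangle $T_0$ in it, with parameter $t_0$. Take the denominator of $t_0$ so large that every orbit of $D_0$ is $\varepsilon/4$-dense in the circle. Choose $u$ as in the Minimality Theorem. Choose triangles $T_j$ with parameters $t_j=t_0+\delta_j$, where $\delta_j\to0$ and each $w_j=e(t_j)$ is transcendental. Put $w_0=e(t_0)$.

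\emph{Step 1: periodic paths with a direction close to $D_0u$.} By the Level Theorem, the towers of the beams of $T_j$ reach arbitrarily large positive levels or arbitrarily large negative levels. They start at level zero and move in steps of size at most $K$. So the numbers $l\delta_j$, for the levels $l$ that occur, come within $K|\delta_j|$ of every angle modulo $360$. We can therefore choose a periodic path $\gamma_j$ of $T_j$, whose tower contains a level $l_j$, such that
\[
e(-l_j\delta_j)\,i\longrightarrow u .
\]
At that step the linear part is $g=\eta^pw_j^{l_j}r_c^{\,d}$, with $d\in\{0,1\}$. The direction of $\gamma_j$ there is
\[
g^{-1}(i)=r_c^{\,d}\bigl(\eta^{-p}w_0^{-l_j}\,e(-l_j\delta_j)\,i\bigr).
\]
Now $r_c$, $\eta$ and $w_0$ all lie in the finite group $D_0$. So the distance from this direction to $D_0u$ tends to zero.

\emph{Step 2: a limiting interior point.} A short segment of a poolshot lies near a vertex, and consecutive short segments lie near the same vertex. A poolshot makes at most $180/\theta+1$ consecutive bounces on the two sides of an angle $\theta$. Hence there are constants $\rho>0$ and $M$, independent of $j$, with the following property. Within $M$ bounces of the step chosen above, $\gamma_j$ has a segment of length at least $\rho$.

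The reflections of $T_j$ converge to those of $T_0$. So the directions of these segments also approach $D_0u$. After passing to a subsequence, the segments converge to a chord of $T_0$ with a direction $v\in D_0u$. This chord does not lie along a side, so its midpoint $p$ is interior to $T_0$.

\emph{Step 3: spreading out.} The trajectory through $(p,v)$ in $T_0$ is not a diagonal. So its forward half or its backward half avoids the vertices. By the Minimality Theorem, some finite piece of that half is $\varepsilon/2$-dense in the phase space of $T_0$.

A finite piece which avoids the vertices depends continuously on the triangle and on the initial state. Since $\gamma_j$ is periodic, it is defined for all forward and backward time. Hence $\gamma_j$ is $\varepsilon$-dense for large $j$.

By the Persistence Fact and compactness of phase space, all triangles on $\ell$ near such a $T_j$ have an $\varepsilon$-dense periodic path. For large $j$ this neighbourhood meets the interval we started with.
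\end{proof}

\noindent\textbf{Conclusion:} Intersect these open dense sets for $\varepsilon=1,\frac12,\frac13,\dots$ and apply Baire's theorem. This proves part 3, and completes the proof of the Rational Line Theorem.

\section{Triangles Off the Rational Lines}

The statement one would most like is that every triangle has infinitely many periodic paths, dense in phase space. We have not proved this. The rational lines form a dense set of measure zero, so our theorem complements the results of \cite{tgmm} and \cite{forni} and does not contain them. On each line, part 2 also leaves countably many possible exceptions.

For infinitude in almost every triangle, the only missing step is the Return Theorem. Almost every triangle has $\lambda$ and $\mu$ algebraically independent. Then $H$ is free abelian on $\lambda,\mu$, and neither generator is a square in $H$, so Tower Fact II still holds. The proofs of Tower Fact III, Beam Facts I and II, and the Finite Cover Test are unchanged. Substituting $\lambda=1$ shows that $2\notin J$.

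Ruijgrok \cite{ruijgrok} conjectured that almost every perpendicular poolshot in an irrational triangle is periodic, by hitting a side at a right angle a second time. His conjecture would therefore give infinitely many periodic paths in almost every triangle. Our proof of the Return Theorem does not reach this case. The level then takes values in $\mathbb Z^2$, and absence of drift no longer rules out escape.

\begin{thebibliography}{99}

\bibitem{bosh} M. Boshernitzan, Billiards and rational periodic directions in polygons, \emph{Amer. Math. Monthly} 99 (1992), 522--529.

\bibitem{bgkt} M. Boshernitzan, G. Galperin, T. Kr\"uger and S. Troubetzkoy, Periodic billiard orbits are dense in rational polygons, \emph{Trans. Amer. Math. Soc.} 350 (1998), 3523--3535.

\bibitem{forni} G. Forni, Existence of a periodic orbit for billiards in polygons, arXiv:2606.10102 (2026).

\bibitem{gsv} G. Galperin, A. Stepin and Ya. Vorobets, Periodic billiard trajectories in polygons: generating mechanisms, \emph{Russian Math. Surveys} 47 (1992), no.~3, 5--80.

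\bibitem{hooper} W. P. Hooper, Lower bounds on growth rates of periodic billiard trajectories in some irrational polygons, \emph{J. Mod. Dyn.} 1 (2007), 649--663.

\bibitem{hs} W. P. Hooper and R. E. Schwartz, Billiards in nearly isosceles triangles, \emph{J. Mod. Dyn.} 3 (2009), 159--231.

\bibitem{masur} H. Masur, Closed trajectories for quadratic differentials with an application to billiards, \emph{Duke Math. J.} 53 (1986), 307--314.

\bibitem{openai} OpenAI, Ergodicity of triangular billiards with an irrational angle, preprint, September 25, 2026, \texttt{github.com/openai/math}.

\bibitem{ruijgrok} Th. W. Ruijgrok, Periodic orbits in triangular billiards, \emph{Acta Phys. Polon. B} 22 (1991), 955--981.

\bibitem{schwartz} R. E. Schwartz, Obtuse triangular billiards II: one hundred degrees worth of periodic trajectories, \emph{Experiment. Math.} 18 (2009), 137--171.

\bibitem{tgmm} G. Tokarsky, J. Garber, B. Marinov and K. Moore, One hundred and twelve point three degree theorem, arXiv:1808.06667 (2018).

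\bibitem{rankone} S. Troubetzkoy, Recurrence and periodic billiard orbits in polygons, \emph{Regul. Chaotic Dyn.} 9 (2004), 1--12.

\bibitem{right} S. Troubetzkoy, Periodic billiard orbits in right triangles II, arXiv:math/0505637 (2005).

\bibitem{zk} A. Zemlyakov and A. Katok, Topological transitivity of billiards in polygons, \emph{Math. Notes} 18 (1975), 760--764.

\end{thebibliography}

\end{document}
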